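\documentclass[a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Hy}{\mathbb{H}}
\DeclareMathOperator{\Med}{Med}
\DeclareMathOperator{\Supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The ABC-problem in Euclidean spaces: an axiomatic
  characterization of the geometric median and of consistent location
  functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The median function of a metric space sends a profile of points to
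  the minimizers of the sum of distances to these points. It satisfies
  the axioms of Anonymity (A), Betweenness (B), and Consistency (C).
  The ABC-problem asks which further axioms characterize it and which
  other functions satisfy (A), (B), (C). We study this problem, so far
  considered for graphs, in the space where the median problem
  originated. We prove that the geometric (Fermat--Weber) median is the
  only ABC-function of $\R^n$ that commutes with isometries, and that
  the same holds in hyperbolic spaces. No continuity is assumed. We
  then drop either symmetry or betweenness, and classify the resulting
  continuous functions on weighted profiles with values in the convex
  hull of the profile. Without symmetry and for $n\ge 3$, these
  functions are in bijection with the strictly convex norms of $\R^n$
  up to scale. Without betweenness and for $n\ge 2$, they are exactly
  the minimizers of $\sum_i w_i\,\phi(|z_i-x|)$ with $\phi$ convex and
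  increasing. The latter result is an analogue for Euclidean spaces of
  Young's characterization of scoring rules.
\end{abstract}

\maketitle

\section{Introduction}

In the seventeenth century, Fermat asked for a point of the plane with
the smallest sum of distances to three given points. The question makes
sense for any \emph{profile}, i.e., any finite sequence
$\pi=(x_1,\ldots,x_k)$ of points of a metric space $(X,d)$. The
\emph{median function} $\Med$ assigns to $\pi$ the set of minimizers of
$F_\pi(x)=\sum_i d(x,x_i)$. For $X=\R^n$, this is the Fermat--Weber
point of location theory and the geometric, or spatial, median of
statistics. If the points $x_i$ are the locations preferred by $k$
voters, then $\Med$ is one of many possible \emph{consensus functions},
and one would like to know which properties distinguish it from the
others.

The central property in this line of research is consistency: if two
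electorates have common winners, then these are the winners of their
union. Smith~\cite{Smith} and Young~\cite{Young} used it to
characterize the scoring rules on a finite set of candidates, and Young
and Levenglick~\cite{YoLe} used it to characterize the Kemeny median.
Location functions on trees were axiomatized by Holzman~\cite{Holzman}
and by Foster and Vohra~\cite{FoVo}. McMorris, Mulder, and
Roberts~\cite{McMoMuRo} combined Consistency (C) with Anonymity (A) and
with Betweenness (B), which says that the consensus of two voters is the
interval between them. Mulder and Novick~\cite{MuNo} proved that on a
median graph no function other than $\Med$ has these three properties.
This led McMorris, Mulder, Novick, and Powers~\cite{McMoMuNoPo} to the
\emph{ABC-problem}, which has three parts. Where is $\Med$ the only
ABC-function? Which axioms must be added elsewhere? Can the other
ABC-functions be described? B\'en\'eteau, Chalopin, Chepoi, and
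Vax\`es~\cite{BCCV} obtained uniqueness for modular graphs with
$G^2$-connected medians, and showed that one additional axiom, about
triangles, suffices for all graphs with connected medians.

Less is known in Fermat's original setting. Brady and
Chambers~\cite{BrCh1} characterized the geometric median as the
smallest rule, with respect to inclusion, satisfying a list of axioms
that includes Maskin monotonicity, and they obtained uniqueness for
three voters~\cite{BrCh2}. On the real line there is a rich theory of
means, starting with Kolmogorov~\cite{Ko}. In that tradition, Barczy and
P\'ales~\cite{BaPa} characterized the real-valued estimators defined by
an equation $\sum_i\psi(x_i,t)=0$, and proposed the multidimensional
case as a direction for research. In higher dimension, Billot, Gilboa,
Samet, and Schmeidler~\cite{BGSS} derived weighted averages from a
strong form of consistency, which the geometric median does not satisfy.
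Ordinary consistency amounts to convexity of level sets, and for
vector-valued functions this does not in general guarantee the
existence of a loss function~\cite{FrKa}.

In this paper, we address the three parts of the ABC-problem in $\R^n$,
$n\ge2$, where (A), (B), (C) have infinitely many solutions. First, we
prove that $\Med$ is the only ABC-function commuting with isometries,
in Euclidean and in hyperbolic spaces (Theorem~\ref{th-median}).
Instead of this symmetry, it is enough to require that the center of a
regular polygon is a consensus point of its vertices, a condition in
the spirit of the triangle axiom of~\cite{BCCV}. No continuity,
measurability, monotonicity, or uniqueness is assumed. Second, we
remove the symmetry. We consider weighted profiles and continuous
functions with values in the convex hull of the profile. For $n\ge3$,
we show that such a function is an ABC-function if and only if it
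selects the solutions of the balance equation
\[
  \sum_i w_i\,\frac{z_i-x}{\nu(z_i-x)}=0
\]
for a strictly convex norm $\nu$, with the usual convention when $x$ is
one of the voters (Theorem~\ref{th-norm}). Thus axioms that mention
neither lengths nor translations produce a norm and force translation
invariance. Finally, we keep the symmetry and remove betweenness. For
$n\geq 2$ we obtain exactly the minimizers of
$\sum_i w_i\phi(|z_i-x|)$ with $\phi$ convex and increasing
(Theorem~\ref{th-loss}). These are the radial convex M-estimators of
robust statistics~\cite{Huber}. Adding scale invariance leaves only the
$\ell_p$-functions, $1\le p<\infty$, among which are the median and the
mean.

Separating the cones of profiles won by two candidates is a standard
technique that goes back to~\cite{Smith,Young}; a semigroup version is
used in~\cite{BaPa}. For the first theorem, we apply it to two
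infinitely close candidates and determine the separating function by
Fourier analysis. For the other two, we use the Borsuk--Ulam theorem to
show that a generic point wins exactly on the solutions of $n$ linear
equations. We then identify these equations by projective geometry,
which also plays a role in~\cite{BGSS}, or by symmetry.

\section{Preliminaries}

\subsection{Spaces and profiles}
Throughout, $n\ge2$ and $X$ is the Euclidean space $\R^n$ or the
hyperbolic space $\Hy^n$. From Section~\ref{sec-linear} on, $X=\R^n$.
The \emph{interval} $I(a,b)=\{x: d(a,x)+d(x,b)=d(a,b)\}$ is the geodesic
segment between $a$ and $b$. We write $|\cdot|$ for the Euclidean norm.

We identify a profile $(x_1,\ldots,x_k)$, up to the order of its terms,
with the function $\pi=\delta_{x_1}+\cdots+\delta_{x_k}$, so that
concatenation becomes addition. A \emph{weighted profile} is any nonzero
function $\pi:X\to[0,\infty)$ with finite support. A profile is
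\emph{collinear} if its support lies on a line. For a map $f$ from $X$
to a real vector space, we put $f(\pi)=\sum_z\pi(z)f(z)$.

To work at a point $x$, we use coordinates in which $x=0$; for $\Hy^n$
we take the Klein model. In both cases $X$ becomes a convex subset of
$\R^n$ containing the open unit ball, intervals are straight segments,
the isometries fixing $0$ are the orthogonal maps, and $z/|z|$ is the
unit tangent vector at $0$ pointing to $z$. The function $F_\pi$ is
convex along geodesics~\cite[Chapter II.2]{BrHa}. Computing its
directional derivatives, we see that $0\in\Med(\pi)$ if and only if
\begin{equation}\label{eq-opt}
  \pi(0)-\sum_{z\ne0}\pi(z)\Bigl\langle e,\frac{z}{|z|}\Bigr\rangle\ge0
  \qquad\text{for every unit vector } e.
\end{equation}

\subsection{Axioms}
A \emph{consensus function} $L$ assigns a nonempty subset of $X$ to
each profile. It is an \emph{ABC-function} if it satisfies the following
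axioms from~\cite{McMoMuRo}.
\begin{itemize}
\item[(A)] \emph{Anonymity:} $L(\pi)$ does not depend on the order of
  the terms of $\pi$.
\item[(B)] \emph{Betweenness:} $L(\delta_a+\delta_b)=I(a,b)$ for all
  $a,b\in X$.
\item[(C)] \emph{Consistency:} $L(\pi+\rho)=L(\pi)\cap L(\rho)$ whenever
  this intersection is nonempty.
\end{itemize}
Axiom (A) is built into our notation. We also consider:
\begin{itemize}
\item[(N)] \emph{Neutrality:} $L(\theta\pi)=\theta L(\pi)$ for every
  isometry $\theta$ of $X$.
\item[(R)] \emph{Regular polygon:} if $\pi$ lists the vertices of a
  regular polygon with center $x$, then $x\in L(\pi)$.
\end{itemize}
The median function is an ABC-function and satisfies (N). The next two
axioms concern functions defined on all weighted profiles of $\R^n$.
They are not used in Theorem~\ref{th-median}.
\begin{itemize}
\item[(P)] \emph{Pareto:} $L(\pi)\subseteq\conv(\Supp\pi)$.
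\item[(K)] \emph{Continuity:} $L(\pi)$ is a single point when $\pi$ is
  not collinear, and $L$ is \emph{closed}. The latter means that if
  $x_k\in L(\sum_{i=1}^m w_{i,k}\delta_{z_{i,k}})$ with $m$ fixed,
  $x_k\to x$, $z_{i,k}\to z_i$, and $w_{i,k}\to w_i$ with the $w_i\geq 0$ not
  all zero, then $x\in L(\sum_{i=1}^m w_i\delta_{z_i})$.
\end{itemize}
By (C), $L(t\pi)=L(\pi)$ for positive integers $t$. Hence an
ABC-function on ordinary profiles extends to profiles with rational
weights, and still satisfies (C). A closed consistent function on
weighted profiles satisfies $L(t\pi)=L(\pi)$ for all real $t>0$.

\subsection{Tools from topology and geometry}
Besides Brouwer's fixed point theorem and invariance of domain, we use
the following classical results; see~\cite{GrDu} for the first two
and~\cite[Chapter 5]{Berger} for the third.
\begin{itemize}
\item \emph{Borsuk--Ulam theorem.} Let $G$ assign a nonempty convex
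  subset of $\R^k$ to each point of the sphere $S^k$, and suppose that
  the graph of $G$ is compact. Then $G(u)\cap G(-u)\neq\varnothing$ for
  some $u$. (This follows from the single-valued statement, because
  every neighborhood of the graph of $G$ contains the graph of a
  continuous map~\cite{Cellina}.)
\item \emph{KKM lemma.} Let closed subsets $A_a$ of a simplex be indexed
  by its vertices. If each face is covered by the sets indexed by the
  vertices of this face, then $\bigcap_a A_a\ne\varnothing$.
\item \emph{Fundamental theorem of projective geometry.} A bijection of
  a real projective space of finite dimension at least $2$ that maps
  collinear points to collinear points is induced by a linear map.
\end{itemize}

\section{The median function is the only neutral ABC-function}

\subsection{Properties of ABC-functions}
In this subsection, $L$ is either an ABC-function on ordinary profiles,
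extended to rational weights, or a closed ABC-function on weighted
profiles. Accordingly, let $\K=\Q$ or $\K=\R$. Note that
$L(\delta_a)=L(2\delta_a)=\{a\}$. The first lemma is the familiar
pairing argument, cf.~\cite{McMoMuRo}.

\begin{lemma}\label{lem-line}
  If $\pi$ is collinear, then $L(\pi)=\Med(\pi)$.
\end{lemma}

\begin{proof}
  Subtract from $\pi$ the largest possible multiple of
  $\delta_a+\delta_b$, where $a$ and $b$ are the extreme points of its
  support (possibly $a=b$), and iterate. This gives
  $\pi=\sum_i t_i(\delta_{a_i}+\delta_{b_i})$ with $t_i>0$ and with
  nested intervals $I(a_i,b_i)$. By (B) and (C), both $L(\pi)$ and
  $\Med(\pi)$ are equal to the smallest of these intervals.
\end{proof}

\begin{lemma}\label{lem-sep}
  For any $x\ne y$, there is a function $f:X\to[-1,1]$ with $f(x)=1$
  and $f(y)=-1$ such that $f(\pi)\ge0$ whenever $x\in L(\pi)$, and
  $f(\pi)\le0$ whenever $y\in L(\pi)$.
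\end{lemma}

\begin{proof}
  We work in the $\K$-vector space of finitely supported functions
  $X\to\K$, with $\|v\|=\sum_z|v(z)|$. By (C), the sets
  $C_x=\{\pi:x\in L(\pi)\}\cup\{0\}$ and $C_y$ are convex cones. Put
  $D=C_x-C_y$ and $o=\delta_x-\delta_y$. By (B), the vectors
  $o+\delta_z=(\delta_x+\delta_z)-\delta_y$ and
  $o-\delta_z=\delta_x-(\delta_y+\delta_z)$ belong to $D$ for every $z$.
  Hence $\|v\|o\pm v\in D$ for every $v$. On the other hand,
  $-o\notin D$. Otherwise $\pi+\delta_x=\rho+\delta_y$ with
  $\pi\in C_x$ and $\rho\in C_y$, and by (C) the consensus of this
  profile would be both $\{x\}$ and $\{y\}$.

  Consequently, $q(v)=\inf\{t\in\K: to-v\in D\}$ satisfies
  $|q(v)|\le\|v\|$, and it is sublinear. By the Hahn--Banach theorem,
  which holds over $\K$, there is a real-valued $\K$-linear map
  $\ell\le q$. From $q(o)\le1$ and $q(-o)\le-1$ we get $\ell(o)=1$. If
  $v\in D$, then $q(-v)\le0$, so $\ell(v)\ge0$. Thus
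  $f(z)=2\ell(\delta_z)$ is nonnegative on $C_x$ and nonpositive on
  $C_y$. Since $\delta_x+\delta_y\in C_x\cap C_y$, we have $f(x)=1$ and
  $f(y)=-1$. Finally, $f(x)+f(z)\ge0\ge f(y)+f(z)$ gives $|f(z)|\le1$.
\end{proof}

We say that such a function $f$ \emph{separates $x$ from $y$}. By (B),
$f(a)+f(b)\ge0$ if $x\in I(a,b)$, and $f(a)+f(b)\le0$ if $y\in I(a,b)$.

\begin{lemma}\label{lem-unique}
  If $L$ satisfies {\rm(N)}, then $L(\pi)$ is a single point for every
  non-collinear profile $\pi$, and $L$ satisfies {\rm(R)}.
\end{lemma}

\begin{proof}
  Let $x,y\in L(\pi)$ be distinct, and let $\theta$ be the point
  reflection in their midpoint $c$. Since $\theta$ exchanges $x$ and
  $y$, both belong to $L(\theta\pi)$, hence to $L(\pi+\theta\pi)$. But
  $\pi+\theta\pi=\sum_z\pi(z)(\delta_z+\delta_{\theta z})$, and all the
  intervals $I(z,\theta z)$ contain $c$. By (B) and (C),
  $x,y\in I(z,\theta z)$ for every $z\in\Supp\pi$. So $\pi$ is collinear.

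  A regular polygon is preserved by an isometry whose only fixed point
  is the center: rotate the plane of the polygon and reverse the
  orthogonal directions. The unique consensus point of the polygon is
  fixed by this isometry, which proves (R).
\end{proof}

\subsection{Regular polygons determine the median}

\begin{lemma}\label{lem-polygon}
  If an ABC-function $L$ satisfies {\rm(R)}, then
  $L(\pi)\subseteq\Med(\pi)$ for every profile $\pi$.
\end{lemma}

\begin{proof}
  Fix a point of $X$, take it as the origin, and fix a unit vector $e$.
  For $k\ge2$, let $f_k$ separate $0$ from $y_k=e/k$. Let $g$ be the
  pointwise limit of the $f_k$ along a free ultrafilter. Then $|g|\le1$,
  $g(0)=1$, and $g(\pi)\ge0$ whenever $0\in L(\pi)$. By~\eqref{eq-opt},
  it suffices to prove that
  \begin{equation}\label{eq-cos}
    g(z)=-\langle e,z/|z|\rangle\qquad\text{for all }z\ne0 .
  \end{equation}

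  \begin{claim}\label{claim-cross}
    If $I(z,v)$ contains a point $te$ with $t>0$, then $g(z)+g(v)\le0$.
  \end{claim}

  \begin{proof}
    For $k>1/t$, consider the homothety with center $y_k$ that sends
    $te$ to $0$, and let $z',v'$ be the images of $z,v$. Its ratio is
    negative and tends to $0$, so $z',v'\in X$ for large $k$. We have
    $y_k\in I(z,z')\cap I(v,v')$ and $0\in I(z',v')$. Therefore
    $f_k(z)+f_k(v)\le-f_k(z')-f_k(v')\le0$.
  \end{proof}

  Taking $v=0$ gives $g(te)=-1$ for $t>0$. Then $g(-te)=1$, because
  $0\in I(te,-te)$. Thus~\eqref{eq-cos} holds on the line $\R e$.

  Now fix a plane containing this line, and identify it with
  $\mathbb{C}$ so that $e=1$. Let $z,z'$ be points of $X$ in this plane,
  strictly on the same side of the real axis, with
  $\re(z'/|z'|)>\re(z/|z|)$. Then $I(z',-z)$ meets the positive real
  axis, while $0\in I(z,-z)$. By Claim~\ref{claim-cross} and (B),
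  \begin{equation}\label{eq-mono}
    g(z')\le-g(-z)\le g(z).
  \end{equation}
  Put $\gamma(\zeta)=g(\zeta/2)$ for $|\zeta|=1$. By~\eqref{eq-mono},
  $\gamma$ is monotone on the upper and on the lower open half-circle.
  Hence it is measurable, and continuous outside a countable set. At
  each non-real point of continuity, \eqref{eq-mono} gives
  $\gamma(-\zeta)=-\gamma(\zeta)$. So $\gamma$ has mean zero.

  For $m\ge2$, the function
  $\zeta\mapsto\sum_{\omega^m=1}\gamma(\omega\zeta)$ is nonnegative, by
  (B) if $m=2$ and by (R) if $m\ge3$. It has mean zero, so it vanishes
  almost everywhere. Its $m$th Fourier coefficient is
  $m\widehat\gamma(m)$. As $\gamma$ is real, only $\widehat\gamma(\pm1)$
  can be nonzero. Thus there is $c\in\mathbb{C}$ with
  $\gamma(\zeta)=-\re(c\zeta)$ almost everywhere, and $|c|\le1$ since
  $|g|\le1$. By~\eqref{eq-mono}, for non-real $z$ the value $g(z)$ lies
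  between the values of $\gamma$ on the two sides of $z/|z|$. Hence
  $g(z)=-\re(cz/|z|)$ for every non-real $z$.

  Finally, apply (R) to the triangle $1/2,\omega/2,\bar\omega/2$, where
  $\omega$ is a primitive cube root of unity. Since $g(1/2)=-1$, we get
  $-1+\re c\ge0$. So $c=1$, and~\eqref{eq-cos} holds in the chosen
  plane. Every point lies in such a plane.
\end{proof}

\begin{theorem}\label{th-median}
  For an ABC-function $L$ on the profiles of $\R^n$ or $\Hy^n$, $n\ge2$,
  the following conditions are equivalent:
  \begin{enumerate}[\rm(1)]
  \item $L=\Med$;
  \item $L$ satisfies {\rm(N)};
  \item $L$ satisfies {\rm(R)}.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Clearly (1) implies (2), and (2) implies (3) by
  Lemma~\ref{lem-unique}. Assume (3). If $\pi$ is collinear, then
  $L(\pi)=\Med(\pi)$ by Lemma~\ref{lem-line}. Otherwise $\Med(\pi)$ is a
  single point, by Lemma~\ref{lem-unique} applied to $\Med$. It contains
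  the nonempty set $L(\pi)$ by Lemma~\ref{lem-polygon}.
\end{proof}

The median of an equilateral triangle is its center, whereas the median
of a triangle with an angle of at least $120^\circ$ is a vertex. These
triangles are affinely equivalent, so we obtain an impossibility result.

\begin{corollary}
  For $n\ge2$, no ABC-function on $\R^n$ commutes with all affine
  bijections.
\end{corollary}

\section{Continuous consistent functions solve linear equations}\label{sec-linear}

In this section, $L$ is a function on the weighted profiles of $\R^n$
satisfying (C), (P), and (K). Neither (B) nor (N) is assumed. We show
that, at a generic point $x$, each voter exerts a force, and $x$ wins
when the forces cancel.

\subsection{Regular points}
Fix a countable dense set $Z\subset\R^n$ in which any $n+1$ points are
affinely independent. A \emph{simplex around $x$} is a set of $n+1$
points of $Z$ whose convex hull has $x$ in its interior. By density, any
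$z\in Z\setminus\{x\}$ belongs to a simplex around $x$ whose other
points are as close as we wish to $2x-z$.

Let $S\subset Z$ be finite with $|S|\ge n+1$, and let
$O_S\subset\R^S$ be the open orthant of profiles with support $S$. By
(K) and (P), $L$ is a continuous single-valued map on $O_S$. By (C), its
fiber $E_S(x)=\{\pi\in O_S:L(\pi)=\{x\}\}$ is a convex cone. Let
$W_S(x)\subseteq\R^S$ be the linear span of this fiber.

\begin{lemma}\label{lem-onto}
  If $S$ is a simplex around $x$, then $E_S(x)\ne\varnothing$.
\end{lemma}

\begin{proof}
  Let $\beta_a$, $a\in S$, be the barycentric coordinates with respect
  to $S$. Let $A_a$ be the set of profiles $\pi$ of total weight $1$ on
  $S$ such that $\beta_a(y)\ge\beta_a(x)$ for some $y\in L(\pi)$. This
  set is closed by (K) and (P). If $\pi$ has support $J$ and
  $y\in L(\pi)$, then
  $\sum_{a\in J}\beta_a(y)=1\ge\sum_{a\in J}\beta_a(x)$, so $\pi\in A_a$
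  for some $a\in J$. By the KKM lemma, some $\pi$ belongs to all the
  sets $A_a$. Since $\beta_a(x)>0$, (P) gives $\pi(a)>0$ for every $a$.
  So $L(\pi)$ is a single point $y$ with $\beta_a(y)\ge\beta_a(x)$ for
  all $a$, and $y=x$.
\end{proof}

We call a point $x$ \emph{regular} if it lies in no hyperplane spanned
by points of $Z$, and if $W_S(x)$ has codimension at least $n$ in $\R^S$
whenever $E_S(x)\ne\varnothing$.

\begin{lemma}\label{lem-regular}
  The regular points are dense in $\R^n$.
\end{lemma}

\begin{proof}
  Suppose that $E_S(x)\neq\varnothing$ and that $W_S(x)$ has codimension
  $c\le n-1$. A small $c$-dimensional simplex crossing the relative
  interior of $E_S(x)$ transversally still meets it after a small
  perturbation. Hence $x\in L(\Sigma)$ for some simplex
  $\Sigma\subset O_S$ of dimension at most $n-1$ with rational vertices.

  The set $L(\Sigma)$ is compact, and we assert that its interior is
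  empty. Otherwise it contains a sphere of dimension $n-1$. On this
  sphere, the map $y\mapsto\Sigma\cap E_S(y)$ has a compact graph and
  nonempty, convex, pairwise disjoint values in a space of dimension at
  most $n-1$. This contradicts the Borsuk--Ulam theorem. So the
  non-regular points are covered by countably many nowhere dense sets,
  and Baire's theorem applies.
\end{proof}

\subsection{Forces at a regular point}

\begin{lemma}\label{lem-force}
  Let $x$ be regular. There is a map $\psi:Z\to\R^n$ such that:
  \begin{enumerate}[\rm(1)]
  \item for a profile $\pi$ supported in $Z$, we have $x\in L(\pi)$ if
    and only if $\psi(\pi)=0$;
  \item for each simplex $S$ around $x$, the origin is in the interior
    of $\conv\psi(S)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We omit $x$ from the notation. Call a set \emph{full} if it is a
  nonempty finite union of simplices around $x$. Every finite subset of
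  $Z$ lies in a full set. Let $S$ be full. By Lemma~\ref{lem-onto} and
  (C), $E_S\neq\varnothing$.

  Pick any $\pi\in E_S$, and let $T$ be the set of $\sigma\in\R^S$ such
  that $\pi\pm\varepsilon\sigma\in E_S$ for some $\varepsilon>0$. As
  $E_S$ is convex, $T$ is a linear subspace of $W_S$. Let
  $U\subseteq\R^S$ be any subspace of dimension $n+1$. Applying the
  Borsuk--Ulam theorem to the map $\sigma\mapsto L(\pi+\sigma)$ on a
  small sphere of $U$, we find $\sigma\ne0$ with
  $L(\pi+\sigma)=L(\pi-\sigma)$. By (C), this common value is
  $L(2\pi)=\{x\}$, so $\sigma\in T\cap U$. Hence $T$ has codimension at
  most $n$. Since $x$ is regular, $T=W_S$ and the codimension is exactly
  $n$. In particular, $\pi$ is interior to $E_S$ relative to $W_S$. Thus
  $E_S$ is open and closed in the convex set $W_S\cap O_S$, and
  $E_S=W_S\cap O_S$.

  Now let $\rho$ be any profile with support contained in $S$. If
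  $x\in L(\rho)$, then $\rho+\pi\in E_S$, so $\rho\in W_S$. Conversely,
  if $\rho\in W_S$, then $\rho+\varepsilon\pi\in E_S$ for all
  $\varepsilon>0$, and $x\in L(\rho)$ by (K). It follows that for full
  sets $S\subseteq S'$, the subspaces $W_S$ and $W_{S'}\cap\R^S$ have
  the same nonnegative elements. One of these elements is strictly
  positive on $S$, so the subspaces coincide.

  Therefore the natural maps $\R^S/W_S\to\R^{S'}/W_{S'}$ are injective,
  hence are isomorphisms of $n$-dimensional spaces. Identify all these
  spaces with $\R^n$, and let $\psi(z)$ be the class of $\delta_z$. Then
  (1) holds. If $S$ is a simplex around $x$, the vectors of $\psi(S)$
  span $\R^n$ and satisfy a linear relation with positive coefficients.
  This gives (2).
\end{proof}

We may replace $\psi$ by its composition with any invertible linear map.
To pass from $Z$ to arbitrary voters, let $\Gamma$ be the closure of the
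graph of $\psi$ in $\R^n\times\R^n$, and put
$\Gamma(z)=\{p:(z,p)\in\Gamma\}$.

\begin{lemma}\label{lem-closure}
  The map $\psi$ is bounded on bounded sets; in particular, each
  $\Gamma(z)$ is nonempty and compact. If $\pi$ is any weighted profile
  with $0\in\sum_z\pi(z)\conv\Gamma(z)$, then $x\in L(\pi)$.
\end{lemma}

\begin{proof}
  Fix a simplex $S$ around $x$. By Lemma~\ref{lem-force}(2), each
  $v\in\R^n$ can be written as $\psi(\rho_v)$, where $\rho_v$ is a
  nonnegative function on $S$ of total weight $O(|v|)$.

  Suppose that $z_k\in Z$, $z_k\to z$, and $t_k=|\psi(z_k)|\to\infty$.
  Put $v_k=-\psi(z_k)/t_k$. Then
  $x\in L(t_k^{-1}\delta_{z_k}+\rho_{v_k})$. Passing to a subsequence
  and using (K), we get a profile $\rho$ on $S$ with $x\in L(\rho)$ and
  $|\psi(\rho)|=1$. This contradicts Lemma~\ref{lem-force}(1).

  For the second assertion, write $\pi=\sum_{i=1}^m w_i\delta_{z_i}$,
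  with repetitions allowed, so that $\sum_iw_ip_i=0$ for some
  $p_i\in\Gamma(z_i)$. Choose $z_{i,k}\in Z$ with $z_{i,k}\to z_i$ and
  $\psi(z_{i,k})\to p_i$. Then $v_k=-\sum_iw_i\psi(z_{i,k})$ tends to
  $0$ and $x\in L(\sum_iw_i\delta_{z_{i,k}}+\rho_{v_k})$. By (K),
  $x\in L(\pi)$.
\end{proof}

We will use two consequences. By (P), $0\notin\Gamma(z)$ for $z\ne x$.
Also, since $\Gamma$ is closed and locally bounded, it is continuous on
any set on which it is single-valued.

\subsection{Directions of the forces}
In this subsection, we take the regular point $x$ as the origin.

\begin{lemma}\label{lem-signs}
  For each nonzero linear form $\eta$ on $\R^n$, there is a unique
  linear form $h=h_\eta$ of norm $1$ such that, for all $z\in Z$,
  \[
    h(z)>0\ \Rightarrow\ \eta(\psi(z))>0,\qquad
    h(z)<0\ \Rightarrow\ \eta(\psi(z))<0 .
  \]
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem-force}(2), the set
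  $Z^-=\{z\in Z:\eta(\psi(z))\le0\}$ contains no simplex around $0$.
  Since $0$ lies in no hyperplane spanned by points of $Z$,
  Carath\'eodory's theorem gives $0\notin\conv Z^-$. So there is a form
  $h$ of norm $1$ with $h\le0$ on $Z^-$, and the first implication
  holds. If $h(z)<0$, complete $z$ to a simplex around $0$ by points at
  which $h>0$. Then Lemma~\ref{lem-force}(2) forces $\eta(\psi(z))<0$.
  Uniqueness holds because two distinct forms of norm $1$ take opposite
  signs at some point of $Z$.
\end{proof}

\begin{lemma}\label{lem-proj}
  If $n\ge3$, there is an invertible linear map $A$ such that $\psi(z)$
  is a positive multiple of $Az$ for every $z\in Z$.
\end{lemma}

\begin{proof}
  By uniqueness, $h_{-\eta}=-h_\eta$ and $h_{t\eta}=h_\eta$ for $t>0$.
  The map $\eta\mapsto h_\eta$ is continuous. Indeed, suppose that
  $\eta_k\to\eta$ and $h_{\eta_k}\to h\ne h_\eta$, and choose $z\in Z$
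  with $h(z)>0>h_\eta(z)$. Then $\eta_k(\psi(z))>0>\eta(\psi(z))$ for
  large $k$, which is impossible. Moreover,
  \begin{equation}\label{eq-cone}
    \text{if } h_\eta\ne-h_{\xi},\text{ then } h_{\eta+\xi}
    \text{ is a nonnegative combination of } h_\eta \text{ and } h_{\xi}.
  \end{equation}
  To see this, note that $h_{\eta+\xi}\ge0$ at all points of $Z$ in the
  nonempty open cone $\{h_\eta>0,\ h_\xi>0\}$. By density this holds on
  the closure of the cone, and Farkas' lemma applies.

  \begin{claim}\label{claim-inj}
    If $h_{\eta_1}=h_{\eta_2}$, then $\eta_2$ is a positive multiple of
    $\eta_1$.
  \end{claim}

  \begin{proof}
    Otherwise $\eta_1$ and $\eta_2$ are linearly independent. The map
    $\eta\mapsto h_\eta$ is odd and continuous on a connected set, so
    the open set $\{\eta:h_\eta\neq\pm h_{\eta_1}\}$ is nonempty. Choose
    $\eta_3$ in it, outside the span of $\eta_1,\eta_2$. Let $U$ be the
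    span of $\eta_1,\eta_2,\eta_3$, let $M$ be the span of
    $h_{\eta_1},h_{\eta_3}$, and put
    \[
      \Omega=\{a\eta_1+b\eta_2+c\eta_3: a>0,\ b>0,\ c\in\R\}.
    \]
    By~\eqref{eq-cone}, $h_\eta\in M$ for all $\eta\in\Omega$. By the
    Borsuk--Ulam theorem, no odd continuous map sends $U\setminus\{0\}$
    into $M\setminus\{0\}$. So the open set
    $\Xi=\{\xi\in U\setminus\{0\}:h_\xi\notin M\}$ is nonempty, and it
    contains a basis of $U$.

    Let $\xi\in\Xi$, and suppose that $\eta$ and $\eta+t\xi$ lie in
    $\Omega$, with $t\neq0$. By~\eqref{eq-cone},
    $h_{\eta+t\xi}=\alpha h_\eta+\beta h_{t\xi}$ with
    $\alpha,\beta\ge0$. As the left-hand side belongs to $M$, we get
    $\beta=0$ and $h_{\eta+t\xi}=h_\eta$. Hence $\eta\mapsto h_\eta$ is
    locally constant, and thus constant, on $\Omega$. But both $\eta_3$
    and $-\eta_3$ belong to the closure of $\Omega$, a contradiction.
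  \end{proof}

  By Claim~\ref{claim-inj} and invariance of domain,
  $\eta\mapsto h_\eta$ is a bijection of the unit sphere. It induces a
  bijection of the projective space of dimension $n-1\ge2$, which
  preserves collinearity by~\eqref{eq-cone}. So there is an invertible
  $A$ such that $h_\eta$ is proportional to $\eta\circ A$ for all
  $\eta$. By continuity the factor has constant sign, and we can assume
  that it is positive. If $\psi(z)$ were not a positive multiple of
  $Az$, some $\eta$ would satisfy $\eta(Az)>0\ge\eta(\psi(z))$, contrary
  to Lemma~\ref{lem-signs}.
\end{proof}

\section{ABC-functions and norms}

\subsection{Varignon functions}
For a norm $\nu$ on $\R^n$, put $\Psi(v)=\{v/\nu(v)\}$ if $v\ne0$, and
let $\Psi(0)$ be the closed unit ball of $\nu$. Define
\[
  V_\nu(\pi)=\Bigl\{x: 0\in\sum_z\pi(z)\Psi(z-x)\Bigr\}
  =\Bigl\{x:\nu\Bigl(\sum_{z\ne x}\pi(z)\frac{z-x}{\nu(z-x)}\Bigr)
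  \le\pi(x)\Bigr\}.
\]
Each voter pulls $x$ straight towards itself with a force whose
$\nu$-length is its weight, as in Varignon's mechanical model of the
Fermat--Weber problem. We therefore call $V_\nu$ a \emph{Varignon
  function}. For the Euclidean norm, $V_\nu=\Med$ by~\eqref{eq-opt}.
Recall that $\nu$ is \emph{strictly convex} if its unit sphere contains
no segment.

\begin{lemma}\label{lem-V}
  For every norm $\nu$, the function $V_\nu$ has nonempty values, is
  closed, satisfies {\rm(P)}, and agrees with $\Med$ on collinear
  profiles. It determines $\nu$ up to a positive factor.
\end{lemma}

\begin{proof}
  For $\varepsilon>0$, put
  $c_z(x)=\pi(z)/\max\{\nu(z-x),\varepsilon\}$. The Weiszfeld-type map
  $x\mapsto\sum_zc_z(x)z/\sum_zc_z(x)$ has a fixed point $x_\varepsilon$
  in $\conv(\Supp\pi)$, by Brouwer's theorem. Thus
  $\sum_zc_z(x_\varepsilon)(z-x_\varepsilon)=0$, and any limit point of
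  $x_\varepsilon$ as $\varepsilon\to0$ belongs to $V_\nu(\pi)$.
  Closedness holds because $\Psi$ has a closed graph and uniformly
  bounded convex values.

  If $x\in V_\nu(\pi)$ is not a voter, the defining equation expresses
  $x$ as a convex combination of the voters. This proves (P). For a
  collinear profile and a point $x$ of its line, the condition
  $x\in V_\nu(\pi)$ says that the weights on the two sides of $x$ differ
  by at most $\pi(x)$. It does not depend on $\nu$, so
  $V_\nu(\pi)=\Med(\pi)$. Finally, for independent $u,v$, we have
  $0\in V_\nu(a\delta_u+b\delta_v+c\delta_{-u-v})$ if and only if
  $(a,b,c)$ is proportional to $(\nu(u),\nu(v),\nu(u+v))$. So $V_\nu$
  determines $\nu(u)/\nu(v)$.
\end{proof}

\begin{lemma}\label{lem-strict}
  The function $V_\nu$ satisfies {\rm(K)} if and only if $\nu$ is
  strictly convex. In this case it also satisfies {\rm(B)} and
  {\rm(C)}.
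\end{lemma}

\begin{proof}
  Suppose that the unit sphere contains a segment $I(e-2v,e+2v)$ with
  $v\ne0$. The four points $\pm e\pm v$ form a non-collinear profile
  $\pi$. For $|s|\le1/2$, their forces at $se$ are $e\pm v/(1-s)$ and
  $-e\pm v/(1+s)$. So $se\in V_\nu(\pi)$ for all these $s$, and (K)
  fails.

  Now let $\nu$ be strictly convex, and let $x,y\in V_\nu(\pi)$ be
  distinct. Put $e=(y-x)/\nu(y-x)$, and take a linear form $\lambda$
  with $|\lambda|\le\nu$ and $\lambda(e)=1$. We assert that
  $\lambda(p)\ge\lambda(q)$ for all $z$, $p\in\Psi(z-x)$, and
  $q\in\Psi(z-y)$, and that the inequality is strict if $z$ is not on
  the line through $x$ and $y$. If $z$ is on this line, then
  $\lambda(p)=1$ or $\lambda(q)=-1$, and we are done. Otherwise
  $z-x=w+se$ and $z-y=w+s'e$, with $s'<s$ and
  $w\in\ker\lambda\setminus\{0\}$. The convex function
  $r\mapsto\nu(e+rw)$ attains its minimum only at $r=0$, so it is
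  strictly monotone on each side of $0$. Hence the function
  \[
    t\ \mapsto\ \frac{\lambda(w+te)}{\nu(w+te)}
    =\frac{\operatorname{sign}t}{\nu(e+w/t)}
    \qquad(\text{equal to }0\text{ at }t=0)
  \]
  is strictly increasing, which proves the assertion.

  The forces sum to zero both at $x$ and at $y$. Applying $\lambda$ to
  these two sums, we see that $\pi$ is collinear. So (K) holds. Axiom
  (B) holds by Lemma~\ref{lem-V}. The inclusion
  $V_\nu(\pi)\cap V_\nu(\rho)\subseteq V_\nu(\pi+\rho)$ is clear. When
  its left-hand side is nonempty, equality holds: either
  $V_\nu(\pi+\rho)$ is a single point, or all three profiles are
  collinear and $V_\nu$ agrees with $\Med$ on them.
\end{proof}

\subsection{Continuous Paretian ABC-functions are Varignon functions}
In the next two lemmas, $n\ge3$ and $L$ satisfies (B), (C), (P), and
(K). We write $\Gamma_x$ for the set $\Gamma$ associated with a regular
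point $x$. By Lemma~\ref{lem-proj}, we can assume that $\Gamma_x(z)$
consists of positive multiples of $z-x$ for each $z\neq x$.

\begin{lemma}\label{lem-gauge}
  For each regular point $x$, there is a continuous, even, positively
  homogeneous function $\nu_x$, positive outside the origin, such that
  $\Gamma_x(z)=\{(z-x)/\nu_x(z-x)\}$ for all $z\ne x$.
\end{lemma}

\begin{proof}
  Let $z,z'$ lie on opposite open rays from $x$, and let
  $p\in\Gamma_x(z)$ and $p'\in\Gamma_x(z')$. By Lemma~\ref{lem-closure},
  $x\in L(|p'|\delta_z+|p|\delta_{z'})$. By Lemma~\ref{lem-line},
  $|p|=|p'|$. Hence $\Gamma_x(z)$ is a single vector $p$, whose length
  depends only on the line through $x$ and $z$, and does so
  continuously. Put $\nu_x(z-x)=|z-x|/|p|$.
\end{proof}

\begin{lemma}\label{lem-compare}
  The functions $\nu_x$ are norms, and any two of them are proportional.
\end{lemma}

\begin{proof}
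  Let $x\ne y$ be regular, and let $f$ separate $x$ from $y$. For
  $v\in\R^n$, let $q(v)$ be the infimum of $f(\pi)$ over all nonnegative
  finitely supported functions $\pi$ on $\R^n\setminus\{x\}$ with
  $\sum_z\pi(z)(z-x)/\nu_x(z-x)=v$. Then $q<+\infty$, and $q(0)=0$ by
  Lemmas~\ref{lem-closure} and~\ref{lem-sep}. So $q$ is finite and
  sublinear, and it dominates a linear form $\lambda$. Arguing in the
  same way with $y$ and $-f$, we obtain linear forms $\lambda,\mu$ such
  that
  \[
    \frac{\lambda(z-x)}{\nu_x(z-x)}\ \le\ f(z)\ \le\
    \frac{\mu(z-y)}{\nu_y(z-y)}\qquad\text{for all }z\ne x,y .
  \]
  Put $z=x+tv$ with $v\neq0$, and let $t\to+\infty$. This gives
  $\lambda(v)/\nu_x(v)\le\mu(v)/\nu_y(v)$. Both sides are odd in $v$, so
  they are equal, and
  \begin{equation}\label{eq-infty}
    \frac{\lambda(v)}{\nu_x(v)}=\lim_{t\to+\infty}f(x+tv)
    =\frac{\mu(v)}{\nu_y(v)} .
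  \end{equation}
  In particular, $|\lambda|\le\nu_x$. For $v=x-y$ and $t>0$, both $x$
  and $y$ belong to $I(y,x+tv)$, so $f(x+tv)=-f(y)=1$. Hence
  $\lambda(x-y)=\nu_x(x-y)$, and $\lambda\ne0$.

  By~\eqref{eq-infty}, $\lambda$ and $\mu$ have the same kernel, so
  $\mu=c\lambda$. Then $\nu_y=c\nu_x$ outside this kernel, and
  everywhere by continuity. Finally, as $y$ varies, the vectors $x-y$
  form a dense set on which $\nu_x$ equals the supremum of the linear
  forms that it dominates. By continuity this equality holds
  everywhere, so $\nu_x$ is convex.
\end{proof}

\begin{theorem}\label{th-norm}
  Let $n\ge3$. A consensus function on the weighted profiles of $\R^n$
  satisfies {\rm(B)}, {\rm(C)}, {\rm(P)}, and {\rm(K)} if and only if it
  is the Varignon function of a strictly convex norm. This norm is
  unique up to a positive factor. In particular, every such function
  commutes with all translations and homotheties.
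\end{theorem}

\begin{proof}
  By Lemmas~\ref{lem-V} and~\ref{lem-strict}, only the necessity remains
  to be proved. Let $L$ satisfy the axioms. By Lemma~\ref{lem-compare},
  after rescaling the forces, all the functions $\nu_x$ are equal to one
  norm $\nu$. Since $\Gamma_x$ is closed, $\Gamma_x(x)$ contains the
  unit sphere of $\nu$. Hence $\Psi(z-x)\subseteq\conv\Gamma_x(z)$ for
  every $z$. By Lemma~\ref{lem-closure}, a regular point of $V_\nu(\pi)$
  belongs to $L(\pi)$.

  Now let $x\in V_\nu(\pi)$ be arbitrary, and choose regular points
  $x_k\to x$. If $\pi_k$ is the translate of $\pi$ by $x_k-x$, then
  $x_k\in V_\nu(\pi_k)$, so $x_k\in L(\pi_k)$. By (K), $x\in L(\pi)$.
  Thus $\varnothing\ne V_\nu(\pi)\subseteq L(\pi)$ for all $\pi$.
  Equality holds by (K) if $\pi$ is not collinear, and by
  Lemmas~\ref{lem-line} and~\ref{lem-V} otherwise. By
  Lemma~\ref{lem-strict}, $\nu$ is strictly convex.
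\end{proof}

Within this class, an axiom about triangles singles out the median, as
it does in graphs with connected medians~\cite{BCCV}.

\begin{corollary}\label{cor-T}
  Let $n\ge3$ and let $L$ satisfy {\rm(B)}, {\rm(C)}, {\rm(P)}, and
  {\rm(K)}. If the center of every equilateral triangle is a consensus
  point of its vertices, then $L=\Med$.
\end{corollary}

\begin{proof}
  Write $L=V_\nu$. If $u_1,u_2,u_3$ are Euclidean unit vectors with sum
  $0$, then $\sum_iu_i/\nu(u_i)=0$, so $\nu(u_1)=\nu(u_2)=\nu(u_3)$.
  Since $n\ge3$, for any two sufficiently close unit vectors there is a
  third one making an angle of $120^\circ$ with both. Hence $\nu$ is
  constant on the Euclidean sphere.
\end{proof}

\begin{remark}
  Corollary~\ref{cor-T} fails in the plane: take $V_\nu$ for a strictly
  convex non-Euclidean norm invariant under the rotation by $60^\circ$.
  Axiom (P) cannot be omitted from Theorem~\ref{th-norm}. Indeed, the
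  median function of any strictly convex norm satisfies (B), (C), and
  (K), but for $n\ge3$ it satisfies (P) only if the norm comes from an
  inner product~\cite{Durier,MoShYe}. For the same reason, when $n\geq3$
  and $\nu$ does not come from an inner product, $V_\nu$ is not the
  median function of any norm.
\end{remark}

\section{Neutral consistent functions}

We now keep neutrality and drop betweenness. By a \emph{loss} we mean a
convex, strictly increasing function $\phi:[0,\infty)\to[0,\infty)$ with
$\phi(0)=0$. Let $M_\phi(\pi)$ be the set of minimizers of
$x\mapsto\sum_z\pi(z)\phi(|z-x|)$. The losses $t$ and $t^2$ give the
median and the mean.

\subsection{The forces are radial and nondecreasing}
In this subsection, $n\ge2$ and $L$ satisfies (C), (P), (K), and (N). We
take a regular point as the origin and use the corresponding $\psi$ and
$\Gamma$. The set $D=\{|z|:z\in Z\}$ is dense in $(0,\infty)$.

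\begin{lemma}\label{lem-radial}
  After composing $\psi$ with an invertible linear map, there is a
  function $m:D\to(0,\infty)$ such that $\Gamma(ru)=\{m(r)u\}$ for all
  $r\in D$ and all unit vectors $u$.
\end{lemma}

\begin{proof}
  We first show that orthogonal maps act linearly on the forces.

  \begin{claim}\label{claim-rep}
    For each orthogonal map $\theta$, there is a linear map $T_\theta$
    such that $\Gamma(\theta z)=\{T_\theta\psi(z)\}$ for all $z\in Z$.
  \end{claim}

  \begin{proof}
    Choose any $p(z)\in\Gamma(\theta z)$ for each $z\in Z$, and view $p$
    and $\psi$ as linear maps on the finitely supported functions on
    $Z$. If a profile $\pi$ satisfies $p(\pi)=0$, then
    $0\in L(\theta\pi)$ by Lemma~\ref{lem-closure}. So $0\in L(\pi)$ by
    (N), and $\psi(\pi)=0$.

    Let $S$ be a simplex around $0$. Then $\theta S$ is a limit of
    simplices around $0$ whose images under $\psi$ converge to $p(S)$.
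    By Lemma~\ref{lem-force}(2), $0\in\conv p(S)$, that is, $p(\pi)=0$
    for some profile $\pi$ on $S$. Since also $\psi(\pi)=0$, this
    profile is strictly positive on $S$. Every point of $Z$ lies in such
    a simplex, so every element of $\ker p$ is a difference of two
    nonnegative elements of $\ker p$. Hence $\ker p\subseteq\ker\psi$.
    The first kernel has codimension at most $n$ and the second has
    codimension $n$. So they coincide, and $p=T_\theta\psi$ for a linear
    map $T_\theta$.

    Changing the choice of $p(z)$ at one point $z$ does not change
    $T_\theta$, which is determined on a simplex around $0$ avoiding
    $z$. Therefore $\Gamma(\theta z)$ is a single point.
  \end{proof}

  By Claim~\ref{claim-rep}, $\Gamma$ is single-valued, hence continuous,
  on $Y=\{z:|z|\in D\}$. We still denote its value by $\psi(z)$. Taking
  limits in Claim~\ref{claim-rep} gives
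  $T_\theta\Gamma(z)\subseteq\Gamma(\theta z)$ for all $z$. Thus
  $\psi(\theta z)=T_\theta\psi(z)$ for $z\in Y$.

  Fix $z_0\in Z$ and define a linear map by
  $Av=\int\langle z,v\rangle\psi(z)\,dz$, where the integral is over the
  sphere $|z|=|z_0|$. A change of variables gives $T_\theta A=A\theta$.
  Choose a linear form $\eta$ with $\eta(\psi(z_0))\ne0$, and write
  $h_\eta=\langle\cdot,v\rangle$. By Lemma~\ref{lem-signs} and a passage
  to the limit, the continuous function
  $\langle z,v\rangle\,\eta(\psi(z))$ is nonnegative on the sphere. It
  is not identically zero near $z_0$, so $\eta(Av)>0$ and $A\ne0$. The
  kernel of $A$ is invariant under all orthogonal maps, so $A$ is
  invertible.

  Replacing $\psi$ by $A^{-1}\psi$, we get
  $\psi(\theta z)=\theta\psi(z)$ on $Y$. Considering the maps $\theta$
  that fix $z$, we conclude that $\psi(ru)=m(r)u$ for a real number
  $m(r)\ne0$. If $m(r)>0>m(s)$, then
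  $0\in L(|m(s)|\delta_{ru}+m(r)\delta_{su})$ by
  Lemma~\ref{lem-closure}, contrary to (P). So $m$ has constant sign,
  and we can assume that it is positive.
\end{proof}

\begin{lemma}\label{lem-increasing}
  The function $m$ is nondecreasing.
\end{lemma}

\begin{proof}
  Suppose that $r<s$ in $D$ and $m(r)>m(s)$. For $s-r\le t\le s+r$, put
  \[
    \kappa(t)=m(r)\frac{r^2+t^2-s^2}{2rt}+m(s)\frac{s^2+t^2-r^2}{2st}.
  \]
  Then $\kappa(s-r)=m(s)-m(r)<0$ and $\kappa(s+r)=m(r)+m(s)>0$. So
  $\kappa(t)=0$ for some $t$ strictly between $s-r$ and $s+r$. Take a
  unit vector $e$, the point $y=te$, and a plane through $0$ and $y$.
  This plane contains exactly four points whose distances to $0$ and $y$
  are $r$ and $s$, in either order. They are the vertices of a
  nondegenerate rectangle and form a profile $\pi$.

  By the law of cosines, their forces at $0$ sum to $2\kappa(t)e=0$. So
  $0\in L(\pi)$. The reflection exchanging $0$ and $y$ preserves $\pi$,
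  hence $y\in L(\pi)$ by (N). This contradicts (K).
\end{proof}

\subsection{Neutral consistent functions minimize a convex loss}

\begin{theorem}\label{th-loss}
  Let $n\ge2$. A consensus function on the weighted profiles of $\R^n$
  satisfies {\rm(C)}, {\rm(N)}, {\rm(P)}, and {\rm(K)} if and only if it
  equals $M_\phi$ for a loss $\phi$. This loss is unique up to a
  positive factor.
\end{theorem}

\begin{proof}
  The function $M_\phi$ minimizes a continuous coercive function, so it
  has nonempty values, and it is clearly closed, consistent, and
  neutral. It satisfies (P), because projecting an exterior point to
  $\conv(\Supp\pi)$ strictly decreases its distance to each voter. Let
  $x,y\in M_\phi(\pi)$ be distinct, with midpoint $c$. For every $z$,
  \[
    \phi(|z-c|)\le\phi\Bigl(\frac{|z-x|+|z-y|}{2}\Bigr)
    \le\frac{\phi(|z-x|)+\phi(|z-y|)}{2}.
  \]
  By minimality, equality holds for all $z\in\Supp\pi$. So all these
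  points lie on the line through $x$ and $y$, and (K) holds.

  Conversely, let $L$ satisfy the axioms. By Lemmas~\ref{lem-radial}
  and~\ref{lem-increasing}, $m$ extends to a positive nondecreasing
  function on $(0,\infty)$. Then $\phi(t)=\int_0^tm$ is a loss. The
  subdifferential $\partial(z)$ of the convex function $\phi(|\cdot|)$
  at $z=ru$, with $r>0$ and $|u|=1$, is the segment between $m(r^-)u$
  and $m(r^+)u$. At $z=0$, it is the ball of radius $m(0^+)$. Since
  $\Gamma$ is closed and $D$ is dense,
  $\partial(z)\subseteq\conv\Gamma(z)$ for every $z$.

  If $0\in M_\phi(\pi)$, then $0\in\sum_z\pi(z)\partial(z)$, so
  $0\in L(\pi)$ by Lemma~\ref{lem-closure}. Both functions commute with
  translations, hence $M_\phi(\pi)\subseteq L(\pi)$ for all $\pi$. For
  the reverse inclusion, let $y\in L(\pi)$. By (P) and (C),
  $L(\pi+\varepsilon\delta_y)=\{y\}$ for all $\varepsilon>0$. Therefore
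  $M_\phi(\pi+\varepsilon\delta_y)=\{y\}$, and $y\in M_\phi(\pi)$ by
  closedness.

  Finally, suppose that $\phi$ is differentiable at $r,s>0$. Then
  $0\in M_\phi(a\delta_{ru}+b\delta_{-su})$ if and only if
  $a\phi'(r)=b\phi'(s)$. So $M_\phi$ determines $\phi'$ almost
  everywhere, up to a factor.
\end{proof}

\begin{corollary}
  Let $n\ge2$. The consensus functions on the weighted profiles of
  $\R^n$ that satisfy {\rm(C)}, {\rm(P)}, and {\rm(K)} and commute with
  all similarities are exactly the $\ell_p$-functions, i.e., the
  minimizers of $\sum_z\pi(z)|z-x|^p$ with $1\le p<\infty$.
\end{corollary}

\begin{proof}
  The $\ell_p$-functions have these properties. Conversely, write such a
  function as $M_\phi$ with $\phi(1)=1$. For $s>0$, the losses $\phi(t)$
  and $\phi(st)$ define the same function, so they are proportional:
  $\phi(st)=\phi(s)\phi(t)$. Hence $\phi(t)=t^p$, and $p\ge1$ since
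  $\phi$ is a loss.
\end{proof}

\section{Perspectives}

We have characterized the geometric median by anonymity, betweenness,
consistency, and neutrality. For continuous Paretian functions, we have
also measured the contribution of two of these axioms. Dropping
neutrality leaves the choice of a norm (for $n\ge3$), and dropping
betweenness leaves the choice of a convex loss.

Theorem~\ref{th-norm} does not describe all ABC-functions of $\R^n$. Its
proof uses $n\ge3$ in Lemma~\ref{lem-proj}, and we leave the planar case
open, as well as the classification without (P). It would also be
interesting to weaken (K) to closedness. Any metric on $\R^n$ whose
intervals are the straight segments defines an ABC-function, provided
that its medians exist. Describing such metrics is Hilbert's fourth
problem, so this version of the ABC-problem is closely tied to it. The
spherical metric, transported to $\R^n$ by central projection from a
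hemisphere, is one example. Is it essentially the only one that adds new
Paretian functions when $n\ge3$?

Our proof of Theorem~\ref{th-median} relies on totally geodesic planes
and on the convexity of distances. We do not know whether axiom (R),
restricted to small polygons, characterizes the median function among
the ABC-functions of a sphere, or of an arbitrary complete Riemannian
manifold. We also do not know whether, for $n\ge3$, equilateral
triangles alone suffice in (R) when (P) and (K) are not assumed.

\end{document}
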